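\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Inversion and Injectivity of the Star Transform\\ by Moments Along Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The star transform of a function in the plane is a weighted sum of its integrals over finitely many rays with fixed directions and a moving common vertex. Ambartsoumian and Latifi Jebelli found an inversion formula for this operator and showed that it is invertible exactly when the star is not symmetric. We derive both theorems, for all continuous compactly supported functions and all non-zero weights, from one interchange of integrals. The proof of injectivity is an integration by parts followed by the Weierstrass approximation theorem. It requires no Radon transform, no Fourier transform and no information about zeros of polynomials.
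\end{abstract}

\section{Introduction}

The star transform integrates a function over several rays that start at the same point, and adds the results with prescribed weights. Zhao, Schotland and Markel \cite{ZSM} introduced it as a model for single-scattering tomography and inverted it numerically in the Fourier domain. The case of two rays is known as the V-line transform (e.g. see \cite{AL-vline}, or \cite{MTI} for a recent account based on Fourier analysis).

The two basic theorems about general stars are due to Ambartsoumian and Latifi Jebelli \cite[Theorems 1 and 2]{AL}. The first expresses the Radon transform of a function through its star transform. Its proof passes through an auxiliary half plane transform and a version of Fubini's theorem for oblique sections, with two cases according to the side of a line into which a ray points. The second theorem says that only the symmetric stars fail to be invertible. It is deduced from the first by showing that a certain homogeneous polynomial is non-zero, filling in the finitely many missing directions by continuity, and inverting the Radon transform. The same plan has been followed for vector and tensor fields \cite{ALM, AMZ}.

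The shortest route to injectivity that we know of in the literature is that of Ambartsoumian, Auel and Latifi Jebelli \cite[Section 2]{AAL}. They differentiate the data once along every ray and obtain a differential operator with constant coefficients. The Fourier transform then shows that the star transform is injective on $C_c^\infty$ if and only if the symbol of that operator is non-zero. To reach the geometric criterion one still has to decide when the symbol vanishes, as is done in \cite{AL} and, in any dimension, in \cite{Chir}. Continuous functions call for an additional smoothing step or for distributions.

This paper proves both theorems of \cite{AL} by elementary calculus. We use the fact that integration along a ray commutes with taking moments along lines transversal to it. For the moment of order zero this fact gives the inversion formula at once, with no half planes and no case distinction. The larger simplification concerns injectivity, which we prove independently of that formula. We pick one direction in which the symmetry fails, differentiate once in that direction, and find that each moment of a function in the kernel is determined by the preceding one. No symbol is formed, and no other transform has to be inverted.

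The text is arranged as follows. Section \ref{sec:def} fixes the notation. Section \ref{sec:inversion} contains the commutation lemma and the inversion formula. Section \ref{sec:inj} characterizes the invertible stars. Section \ref{sec:remarks} lists the origins of the ideas we use and two extensions of the argument.

\section{Definitions}\label{sec:def}

Throughout, $f\in C_c(\mathbb{R}^2)$ is continuous and compactly supported, $\gamma_1,\ldots,\gamma_m\in\mathbb{S}^1$ are distinct, and $c_1,\ldots,c_m$ are non-zero real numbers. We write $D_1$ for an open disc of arbitrary radius centered at the origin, and $u^\perp$ for the rotation of a vector $u$ by $\pi/2$.

\begin{definition}
The \textbf{divergent beam transform} in a direction $\gamma\in\mathbb{S}^1$ and the \textbf{star transform} are
\begin{equation}
\mathcal{X}_\gamma f(x)=\int_0^\infty f(x+s\gamma)\,ds,
\qquad
\mathcal{S}f=\sum_{j=1}^m c_j\,\mathcal{X}_{\gamma_j}f .
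\end{equation}
\end{definition}

\begin{definition}
The transform $\mathcal{S}$ is \textbf{symmetric} if $m=2k$ and the rays can be numbered so that $\gamma_{k+j}=-\gamma_j$ and $c_{k+j}=c_j$ for $j=1,\ldots,k$.
\end{definition}

It is convenient to view the weights as a function on $\mathbb{S}^1$, by setting $c(\gamma_j)=c_j$, and $c(\gamma)=0$ for all other $\gamma$. Then $\mathcal{S}$ is symmetric exactly when $c(\gamma)=c(-\gamma)$ for every $\gamma$.

\begin{definition}
For $u\in\mathbb{S}^1$ and $n=0,1,2,\ldots$, the \textbf{$n$-th moment} of $f$ along the line through $x$ with direction $u$ is
\begin{equation}
\mathcal{M}_u^n f(x)=\int_{\mathbb{R}}\tau^n f(x+\tau u)\,d\tau .
\end{equation}
The \textbf{Radon transform} $\mathcal{R}f(\psi,t)$, where $\psi\in\mathbb{S}^1$, is the integral of $f$ over the line $\{x:\langle x,\psi\rangle=t\}$. Thus
\begin{equation}\label{eq:M0}
\mathcal{M}^0_{\psi^\perp}f(x)=\mathcal{R}f(\psi,\langle x,\psi\rangle).
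\end{equation}
\end{definition}

The same notation is used for functions without compact support, whenever the integrals converge.

\section{The Inversion Formula}\label{sec:inversion}

The function $\mathcal{X}_\gamma f$ is a superposition of translates of $f$. Its integral over a line is therefore a superposition of integrals of $f$ over parallel lines, and one derivative isolates the line we started from. We record the first half of this observation for moments of all orders, since they are needed in Section \ref{sec:inj}.

\subsection{Moments of the Divergent Beam Transform}

\begin{lemma}\label{lem:commute}
Let $u,\gamma\in\mathbb{S}^1$ and $\gamma\ne\pm u$. For every $x$, the function $\tau\mapsto\mathcal{X}_\gamma f(x+\tau u)$ is continuous with compact support, and
\begin{equation}\label{eq:commute}
\mathcal{M}_u^n\,\mathcal{X}_\gamma f(x)=\mathcal{X}_\gamma\,\mathcal{M}_u^n f(x),\qquad n\ge0 .
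\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Since $u$ and $\gamma$ are linearly independent, $f(x+\tau u+s\gamma)$ is a continuous, compactly supported function of $(\tau,s)$. This gives the first claim. The two sides of (\ref{eq:commute}) are the two iterated integrals of $\tau^nf(x+\tau u+s\gamma)$ over $\mathbb{R}\times[0,\infty)$. \hfill$\blacksquare$

\subsection{Main Formula}

\begin{definition}
The sets of \textbf{singular directions} of Types 1 and 2 are
\[
\mathcal{Z}_1=\Big\{\psi\in\mathbb{S}^1:\prod_{j=1}^m\langle\psi,\gamma_j\rangle=0\Big\},
\quad
\mathcal{Z}_2=\Big\{\psi\in\mathbb{S}^1:\sum_{j=1}^m c_j\prod_{i\ne j}\langle\psi,\gamma_i\rangle=0\Big\}.
\]
For $\psi\notin\mathcal{Z}_1$ let
\begin{equation}\label{eq:w}
w(\psi)=\sum_{j=1}^m\frac{c_j}{\langle\psi,\gamma_j\rangle}.
\end{equation}
This sum is zero exactly when $\psi\in\mathcal{Z}_2$. For $\psi\notin\mathcal{Z}_1\cup\mathcal{Z}_2$ let $q(\psi)=-1/w(\psi)$.
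\end{definition}

\begin{theorem}[{\cite[Theorem 1]{AL}}]\label{th:inversion}
If $f\in C_c(\mathbb{R}^2)$ and $\psi\in\mathbb{S}^1\setminus(\mathcal{Z}_1\cup\mathcal{Z}_2)$, then for all $t\in\mathbb{R}$
\begin{equation}\label{eq:inversion}
\mathcal{R}f(\psi,t)=q(\psi)\,\frac{d}{dt}\mathcal{R}(\mathcal{S}f)(\psi,t).
\end{equation}
\end{theorem}

\noindent\textbf{Proof.} Put $a_j=\langle\psi,\gamma_j\rangle\ne0$. By (\ref{eq:M0}) and Lemma \ref{lem:commute} with $n=0$, $u=\psi^\perp$ and $x=t\psi$,
\[
\mathcal{R}(\mathcal{S}f)(\psi,t)
=\sum_{j=1}^m c_j\int_0^\infty\mathcal{R}f(\psi,t+a_js)\,ds
=\sum_{j=1}^m c_j\int_{t/a_j}^\infty\mathcal{R}f(\psi,a_js)\,ds .
\]
The integrands are continuous and compactly supported, so the derivative of the last sum is $-\sum_j(c_j/a_j)\,\mathcal{R}f(\psi,t)=-w(\psi)\,\mathcal{R}f(\psi,t)$. \hfill$\blacksquare$

\section{Injectivity and Symmetry}\label{sec:inj}

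The previous section used lines transversal to all rays of the star. Now let the vertex move along a line \emph{parallel} to one of them. The rays lying in that line contribute a multiple of an antiderivative of $f$, and the multiple is non-zero unless their weights balance. The other rays contribute a compactly supported function, whose moments are given by Lemma \ref{lem:commute}. Passing to an antiderivative shifts the order of a moment by one, and this sets up an induction.

\begin{theorem}[{\cite[Theorem 2]{AL}}]\label{th:injectivity}
If $\mathcal{S}$ is not symmetric, then it is injective on $C_c(\mathbb{R}^2)$. If $\mathcal{S}$ is symmetric, then it annihilates a non-zero function in $C_c^\infty(D_1)$.
\end{theorem}

\noindent\textbf{Proof (non-symmetric stars).} Choose $\gamma$ with $\kappa=c(\gamma)-c(-\gamma)\ne0$, and let $J=\{j:\gamma_j\ne\pm\gamma\}$. Suppose that $\mathcal{S}f=0$. For any $x\in\mathbb{R}^2$, the function
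\[
h(\tau)=\sum_{j\in J}c_j\,\mathcal{X}_{\gamma_j}f(x+\tau\gamma)
\]
has compact support by Lemma \ref{lem:commute}. The equation $\mathcal{S}f(x+\tau\gamma)=0$ reads
\[
h(\tau)=-c(\gamma)\int_\tau^\infty f(x+s\gamma)\,ds-c(-\gamma)\int_{-\infty}^\tau f(x+s\gamma)\,ds,
\]
so $h'(\tau)=\kappa f(x+\tau\gamma)$. Hence $\kappa\,\mathcal{M}^0_\gamma f(x)=\int_{\mathbb{R}}h'=0$. For $n\ge1$, integration by parts and Lemma \ref{lem:commute} give
\begin{equation}\label{eq:recursion}
\kappa\,\mathcal{M}^n_\gamma f(x)
=-n\int_{\mathbb{R}}\tau^{n-1}h(\tau)\,d\tau
=-n\sum_{j\in J}c_j\,\mathcal{X}_{\gamma_j}\mathcal{M}^{n-1}_\gamma f(x).
\end{equation}
Since $x$ is arbitrary, induction shows that $\mathcal{M}^n_\gamma f\equiv0$ for every $n$. Thus the continuous, compactly supported function $\tau\mapsto f(x+\tau\gamma)$ is orthogonal to all polynomials. By the Weierstrass theorem it is a uniform limit of polynomials on an interval containing its support, so it is orthogonal to itself. Therefore $f(x)=0$. \hfill$\blacksquare$

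\vspace{3mm}

\noindent\textbf{Proof (symmetric stars).} Here $\mathcal{S}f(x)=\sum_{j=1}^kc_j\int_{\mathbb{R}}f(x+s\gamma_j)\,ds$. Take a non-zero $\varphi\in C_c^\infty(D_1)$ and let $f=\partial_{\gamma_1}\cdots\partial_{\gamma_k}\varphi$, where $\partial_\gamma=\langle\gamma,\nabla\rangle$. The derivatives commute, so for each $j$ we have $f=\partial_{\gamma_j}\varphi_j$ with $\varphi_j\in C_c^\infty(D_1)$. Hence each of the $k$ integrals is zero. Finally $f\ne0$, because $\partial_\gamma$ is injective on $C_c^\infty$: a compactly supported function that is constant on all lines parallel to $\gamma$ vanishes. \hfill$\blacksquare$

\vspace{3mm}

Both theorems are now proved. For completeness we also check that formula (\ref{eq:inversion}) performs the inversion for every invertible star. The argument for this is the pole argument of \cite{AL}, which was not needed above.

\begin{corollary}\label{cor:finite}
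If $\mathcal{S}$ is not symmetric, then $\mathcal{Z}_1\cup\mathcal{Z}_2$ is finite. Consequently the right hand side of (\ref{eq:inversion}) extends by continuity to all $\psi\in\mathbb{S}^1$, the extension equals $\mathcal{R}f$, and any inversion of the Radon transform recovers $f$.
\end{corollary}

\noindent\textbf{Proof.} The set $\mathcal{Z}_1$ has at most $2m$ points. Use (\ref{eq:w}) to define $w$ also for vectors of arbitrary length, and let $\gamma$, $\kappa$, $J$ be as above. The rational function
\[
w(\tau\gamma+\gamma^\perp)=\frac{\kappa}{\tau}+\sum_{j\in J}\frac{c_j}{\tau\langle\gamma,\gamma_j\rangle+\langle\gamma^\perp,\gamma_j\rangle}
\]
has a pole at $\tau=0$, so it has finitely many zeros. Since $w$ is homogeneous and every $\psi\ne\pm\gamma$ is a multiple of some $\tau\gamma+\gamma^\perp$, the set $\mathcal{Z}_2\setminus\mathcal{Z}_1$ is finite. The rest follows from Theorem \ref{th:inversion} and the continuity of $\mathcal{R}f$. \hfill$\blacksquare$

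\section{Additional Remarks}\label{sec:remarks}

\begin{enumerate}
\item The statements of both theorems and of Corollary \ref{cor:finite} belong to \cite{AL}. The number $\kappa$ also appears there, as a residue of $w$. Undoing $\mathcal{X}_\gamma$ by a derivative along $\gamma$ is standard and is the starting point of \cite{AAL}. Our proof of Theorem \ref{th:inversion} shortens the computation in \cite{AL} by means of the classical rule for the Radon transform of a translate. The function used for symmetric stars is a well-known ``ghost'' of tomography with finitely many directions (cf. \cite{Louis}), and such a product of derivatives is used in \cite{AAL} as well. Induction on moments followed by polynomial approximation is a classical way to prove support theorems for the Radon transform \cite{Helgason, Strichartz}. What we have not found in earlier work is the recursion (\ref{eq:recursion}) and the resulting proof of Theorem \ref{th:injectivity}.

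\item In \cite{AL} the function $f$ is supported in $D_1$, and $\mathcal{S}f$ is given only on a larger concentric closed disc $\overline{D_2}$. As observed there, this is the same as knowing $\mathcal{S}f$ everywhere. Indeed, $\mathcal{X}_{\gamma_j}f$ vanishes off the half-strip $H_j=\{y-s\gamma_j: y\in D_1,\ s\ge0\}$. The directions are distinct, so the sets $H_j\setminus D_2$ are pairwise disjoint once $D_2$ is large enough. For $x\in H_j\setminus D_2$ we then have $\mathcal{S}f(x)=c_j\mathcal{X}_{\gamma_j}f(x)=\mathcal{S}f(x')$, where $x'$ is the first point of $\partial D_2$ on the ray from $x$ in the direction $\gamma_j$. At all other points outside $D_2$ the data are zero.

\item Lemma \ref{lem:commute} and the proof of Theorem \ref{th:injectivity} make no use of the dimension. They hold word for word for stars in $\mathbb{R}^d$.

\item The proof of injectivity also allows some variable weights. For $j\in J$, replace $c_j\mathcal{X}_{\gamma_j}f(x)$ by
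\[
\int_0^\infty \rho_j\big(\langle x,\gamma^\perp\rangle,s\big)\,f(x+s\gamma_j)\,ds,
\]
where $\rho_j$ is any continuous function. The weight does not change when the vertex moves along $\gamma$. Hence (\ref{eq:recursion}) holds with the same weights on its right hand side, and $\kappa\ne0$ again implies injectivity. These operators are in general not translation invariant, so they are not described by a Fourier multiplier.
\end{enumerate}

\end{document}
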